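\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cN}{{\cal N}}
\newcommand{\cS}{{\cal S}}

\begin{document}
\title{The width limit for tensor quarkonia and the reconstruction of the
$2^{++}$ glueball from hadronic couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find what the hadronic couplings of overlapping $f_2$ resonances tell
about the glueball when the mixing is arbitrary. The least number of
glueballs compatible with the OZI rule for the bare vertices equals the
rank of the summed residues of the OZI-forbidden amplitudes. For one
glueball we give the necessary and sufficient condition under which this
rule fixes its wave function. Its bare mass and its share in every
resonance then follow in closed form, without radiative data. The
signatures used so far for the broad $f_2(2000)$ cannot replace this test.
With planar decays, a $q\bar q$ isoscalar can be up to twice as broad as
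the isovectors, and at this limit it must have the decay ratios of a
glueball. If the $a_2(2000)$ decays into pairs of equal $C$-parity, its
nonet alone gives poles at $(M,\Gamma)\simeq(2015,460)$ and
$(2140,265)\,$MeV, close to the $f_2(2000)$ and $f_2(2120)$. The residues
needed for the test are not tabulated in the analyses used here, so the
nature of the $f_2(2000)$ is not settled.\\

PACS numbers: 14.40.-n, 12.39.Mk, 11.55.Hx
\end{abstract}

The classification of $f_2$ mesons on linear $(n,M^2)$ trajectories
\cite{A04} leaves one resonance without a place. The state identified
there as the lowest tensor glueball is the broad one,
\begin{equation}
M=2000\pm30\mbox{ MeV},\qquad \Gamma=530\pm40\mbox{ MeV}.
\label{broad}
\end{equation}
Three signatures support this choice. The first is the width, attributed
to the accumulation of the widths of neighbours by an exotic state
\cite{ABS}. The second is the presence of the state in the OZI-forbidden
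reaction $\pi\pi\to\phi\phi$ \cite{LL}. The third is the set of couplings
\cite{AMNS}
\begin{equation}
g_{\pi^0\pi^0}:g_{\eta\eta}:g_{\eta\eta'}=1:(0.82\pm0.09):(0.37\pm0.22),
\label{ratios}
\end{equation}
which agrees with the glueball ratios of \cite{A04}. A chiral model of the
decays favours the same resonance, listed as $f_2(1950)$ \cite{VJPG}.
Radiative $J/\psi$ decays point instead to an enhancement near 2210~MeV
\cite{KSDN}, and recent reviews regard the question as open \cite{rev}.

Write a resonance as $gg\cos\gamma+q\bar q\sin\gamma$. Its decay ratios do
not fix $\gamma$, and for this reason two-photon data were called for in
\cite{A04,AMNS}. Existing estimates of the gluonium admixture assume the
form of the mass matrix \cite{BP} or the relative size of the bare
vertices \cite{AMNS}.

Below we show that neither assumption is needed if the couplings of all
the overlapping resonances are used together. We obtain the least number of
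glueballs, Eq.~(\ref{rank}), a lower bound on $\cos^2\gamma$,
Eq.~(\ref{lower}), and the glueball wave function, Eqs.~(\ref{iff}) and
(\ref{G}). We then prove a limit on the widths of quarkonia,
Eq.~(\ref{limit}), and give an example without gluonium that shows all
three signatures.

\subsection*{The mixing scheme}

We keep a finite number $N$ of bare states and no background terms. Of
these, $N_n$ are built on $n\bar n=(u\bar u+d\bar d)/\sqrt2$, $N_s$ are
built on $s\bar s$, and $N_g$ are glueballs. The corresponding orthogonal
projectors obey $P_n+P_s+P_g=1$. Hybrids are counted with the quarkonia of
the same flavour. The matrix of masses squared, $\hat M$, is an
\emph{arbitrary} real symmetric matrix.

A channel $c$ is a pair of hadrons in a definite partial wave. It couples
to the bare states through a constant real vector $g_c$, the barrier
factors being included in the phase space $\rho_c(s)$. Then
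\begin{eqnarray}
&&K_{cd}=g_c^T(\hat M-s)^{-1}g_d
=\sum_{\alpha=1}^N\frac{g_c^\alpha g_d^\alpha}{\mu_\alpha^2-s}\ ,
\nonumber\\
&&T_{cd}=\big[K(1-i\rho K)^{-1}\big]_{cd}=g_c^T(\hat H-s)^{-1}g_d\ ,
\label{KT}\\
&&\hat H=\hat M-i\hat W,\qquad \hat W=\sum_c\rho_c\,g_cg_c^T\ .\nonumber
\end{eqnarray}
A fit provides $\mu_\alpha$ and $g_c^\alpha$, that is, the vectors $g_c$
in the eigenbasis of $\hat M$. To determine the glueball is to find $P_g$
in this basis.

Let $\cN$ be a set of nonstrange channels ($\pi\pi$, $\rho\rho$,
$a_2\pi$, $p\bar p$,\,\dots) and $\cS$ a set of channels with hidden
strangeness ($\phi\phi$ in the waves $S_2$, $D_0$, $D_2$,\,\dots). Our only
assumption about flavour is the OZI rule for the bare vertices, which holds
in the leading order of the $1/N_c$ expansion \cite{tH}:
\begin{equation}
P_s\,g_c=0\quad(c\in\cN),\qquad P_n\,g_d=0\quad(d\in\cS).
\label{OZI}
\end{equation}
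The transitions $n\bar n\leftrightarrow s\bar s$ through $\hat M$ or
through meson loops are not restricted. If the planar relations between
the $\pi\pi$ and $\eta\eta$ vertices are accepted, the combination
$g_{\eta\eta}-\cos^2\theta\,g_{\pi^0\pi^0}$ may be included in $\cS$. Here
$\eta=n\bar n\cos\theta-s\bar s\sin\theta$.

The basic quantities are the sums of residues
\begin{equation}
R_{cd}=\sum_\alpha g_c^\alpha g_d^\alpha=g_c^Tg_d\ .
\label{R}
\end{equation}
A change of the subtraction constants in the loops adds terms
$g_cg_c^T$ to $\hat M$ and leaves $R$ unchanged. For constant $\rho_c$,
both $K_{cd}$ and $T_{cd}$ behave as $-R_{cd}/s$ at large $s$. In that
approximation $R_{cd}$ is also the sum of the complex residues of the
physical poles, defined by $T_{cd}=\sum_ir^i_{cd}/(s_i-s)$.

In each set we retain only linearly independent vectors, $k_\cN$ and
$k_\cS$ in number. They span the subspaces $V_\cN$ and $V_\cS$. Let
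$R_\cN$, $R_\cS$ and $R_\times$ be the $\cN\cN$, $\cS\cS$ and $\cN\cS$
blocks of $R$. The projector on $V_\cN$ is known from the fit,
\begin{equation}
(\Pi_\cN)_{\alpha\beta}=\sum_{c,c'\in\cN}
g_c^\alpha\,(R_\cN^{-1})_{cc'}\,g_{c'}^\beta\ ,
\label{Pi}
\end{equation}
and likewise $\Pi_\cS$. The rule (\ref{OZI}) is equivalent to
\begin{equation}
\Pi_\cN\le P_n+P_g\ ,\qquad \Pi_\cS\le P_s+P_g\ .
\label{OZI2}
\end{equation}

\subsection*{The number of glueballs}

1) {\it The sum rule.} Insert $1=P_n+P_s+P_g$ into (\ref{R}), with
$c\in\cN$ and $d\in\cS$. The first two terms vanish by (\ref{OZI}), so
\begin{equation}
R_{cd}=g_c^TP_g\,g_d\ ,\qquad\mbox{hence}\qquad
N_g\ \ge\ {\rm rank}\,R_\times\ .
\label{rank}
\end{equation}
For one glueball with bare couplings $G_c$ this gives, for instance,
\begin{equation}
\sum_\alpha g^\alpha_{\pi\pi}\,g^\alpha_{\phi\phi}=G_{\pi\pi}G_{\phi\phi}\ .
\label{sum}
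\end{equation}
Quarkonia may give large individual terms, but they cancel in the sum. For
a single nonet the cancellation is the familiar orthogonality of its two
isoscalars, which is imposed as a constraint in $K$-matrix fits \cite{AS}.

\noindent2) {\it The bound is attained for any data.} Take
$V_\cS\cap V_\cN^\perp$ as the $s\bar s$ subspace, $V_\cS^\perp$ as the
$n\bar n$ subspace, and the rest of $V_\cS$ as gluonium. These subspaces
are mutually orthogonal and satisfy (\ref{OZI}). A vector $\sum_dy_dg_d$
is orthogonal to $V_\cN$ exactly when $R_\times y=0$. The gluonium subspace
therefore has dimension ${\rm rank}\,R_\times$. Thus the rule (\ref{OZI})
requires a glueball if and only if $R_\times\ne0$.

\noindent3) {\it Violation of the OZI rule.} Suppose only that
\begin{equation}
|P_sa|\le\epsilon_\cN|a|\quad(a\in V_\cN),\qquad
|P_nb|\le\epsilon_\cS|b|\quad(b\in V_\cS),
\label{eps}
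\end{equation}
and put $\epsilon=\epsilon_\cN+\epsilon_\cS$. The Schwarz inequality,
applied to the two terms dropped above, gives
\begin{equation}
|R_{cd}-g_c^TP_g\,g_d|\le\epsilon\sqrt{R_{cc}R_{dd}}\ .
\end{equation}
A value of $|R_{cd}|/\sqrt{R_{cc}R_{dd}}$ above $\epsilon$ still implies a
glueball.

\subsection*{The gluonium component of a resonance}

A physical pole $s_i$ has a wave function $\psi$ obeying
$(\hat H(s_i)-s_i)\psi=0$. It is known from the fit in the basis $\alpha$.
We normalize it by $\psi^\dagger\psi=1$, so that
$\cos^2\gamma=\psi^\dagger P_g\psi$.

1) {\it Any number of glueballs.} The sum of the two inequalities
(\ref{OZI2}) is $P_g\ge\Pi_\cN+\Pi_\cS-1$. With the violation (\ref{eps})
included, we have
\begin{equation}
\cos^2\gamma\ \ge\ \psi^\dagger\Pi_\cN\psi+\psi^\dagger\Pi_\cS\psi-1-\epsilon\ .
\label{lower}
\end{equation}
To obtain the last term, let $a$ be the unit vector along $\Pi_\cN\psi$,
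and put $|P_sa|=\sin\beta$, $|P_s\psi|=\sin\chi$. Then
$|a^\dagger\psi|\le\cos\beta\cos\chi+\sin\beta\sin\chi$, and so
\begin{equation}
\psi^\dagger\Pi_\cN\psi-\psi^\dagger(1-P_s)\psi
\le\cos^2(\chi-\beta)-\cos^2\chi=\sin(2\chi-\beta)\sin\beta\le\epsilon_\cN .
\end{equation}
The same argument applies to $\cS$, and adding the two results gives
(\ref{lower}).

For $\epsilon=0$ the operator $P_g-(\Pi_\cN+\Pi_\cS-1)$ is non-negative and
has trace $N+N_g-k_\cN-k_\cS$. Hence (\ref{lower}) is an equality for all
states exactly when $k_\cN+k_\cS=N+N_g$.

The bound can be used with only two channels. If a $K$-matrix pole carries
a fraction $p$ of $\sum_\alpha(g^\alpha_{\pi\pi})^2$ and a fraction $q$ of
$\sum_\alpha(g^\alpha_{\phi\phi})^2$, its gluonium probability is at least
$p+q-1-\epsilon$.

\noindent2) {\it One glueball: when it is determined.} Let $N_g=1$ and
$P_g=GG^T$. Let $N_n$ and $N_s$ be given by the $q\bar q$ systematics, and
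let $R_\times\neq0$. The fit and the rule (\ref{OZI}) fix $G$ up to a sign
if and only if
\begin{equation}
k_\cN=N_n+1,\qquad\mbox{or}\qquad k_\cS=N_s+1,\qquad\mbox{or}\qquad
V_\cN\cap V_\cS\ne\{0\}.
\label{iff}
\end{equation}

To prove sufficiency, choose $d\in\cS$ such that $R_{cd}\ne0$ for some
$c\in\cN$. Then $G_d=G^Tg_d\ne0$ by (\ref{rank}), and
\begin{equation}
\Pi_\cN\,g_d=\Pi_\cN(P_n+P_g)\,g_d=G_d\,\Pi_\cN G\ .
\label{proj}
\end{equation}
In the first case of (\ref{iff}), $V_\cN$ is the whole range of $P_n+P_g$.
In the third case, a common vector of $V_\cN$ and $V_\cS$ is annihilated by
$P_n$ and $P_s$, so it is proportional to $G$. In both cases $G\in V_\cN$,
and (\ref{proj}) becomes $\Pi_\cN g_d=G_dG$. The second case follows by
exchanging $\cN$ and $\cS$.

To prove necessity, suppose that all three conditions fail. Then
$k_\cN\le N_n$ and $k_\cS\le N_s$. Since ${\rm rank}\,R_\times=1$, the
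subspace $V'=V_\cS\cap V_\cN^\perp$ has dimension $k_\cS-1$. Let $b$ be the
unit vector of $V_\cS$ orthogonal to $V'$, and let $V''$ be the projection
of $V_\cN$ on the hyperplane $b^\perp$. Both $V_\cN$ and $b$ are orthogonal
to $V'$, and therefore so is $V''$.

Inside $b^\perp$ we can enlarge $V''$ and $V'$ to orthogonal subspaces of
dimensions $N_n$ and $N_s$. Taking them as the $n\bar n$ and $s\bar s$
subspaces, we satisfy (\ref{OZI}) with $G=b\in V_\cS$. The exchange of
$\cN$ and $\cS$ gives another solution, with $G\in V_\cN$. The two
solutions differ because $V_\cN\cap V_\cS=\{0\}$.

\noindent3) {\it One glueball: the explicit solution.} In the first and
third cases of (\ref{iff}), substituting (\ref{Pi}) into
$\Pi_\cN g_d=G_dG$ gives
\begin{equation}
x_c=\sum_{c'\in\cN}(R_\cN^{-1})_{cc'}R_{c'd}\ ,\qquad
G_d^2=x^TR_\cN\,x\ ,\qquad
G^\alpha=\frac1{G_d}\sum_{c\in\cN}x_c\,g_c^\alpha\ .
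\label{G}
\end{equation}
The bare mass, the bare coupling to any channel $e$ and the mixing angle of
each resonance are
\begin{equation}
m_G^2=\sum_\alpha\mu_\alpha^2\,(G^\alpha)^2,\qquad
G_e=\sum_\alpha G^\alpha g_e^\alpha,\qquad
\cos^2\gamma=\Big|\sum_\alpha G^\alpha\psi^\alpha\Big|^2 .
\label{all}
\end{equation}
Moreover, $x^TT(s)\,x/G_d^2=G^T(\hat H-s)^{-1}G$. A definite combination of
nonstrange amplitudes is thus the full propagator of the gluonium. The bare
mass depends on the subtraction constants, but $G_e$ and $\gamma$ do not.

For $k_\cN=N_n+1$ the solution is stable under the violation (\ref{eps}).
The projectors $\Pi_\cN$ and $1-P_s$ have equal rank, so the norm of their
difference is the sine of the largest angle between their ranges \cite{GvL}.
This is at most $\epsilon_\cN$. Since $(1-P_s)g_d=G_dG+P_ng_d$, we get
$|\Pi_\cN g_d-G_dG|\le\epsilon|g_d|$.

\noindent4) {\it The tensor sector.} According to \cite{A04}, the region
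1900--2150~MeV contains two $n\bar n$ states, $3\,^3P_2$ and $1\,^3F_2$.
Three independent nonstrange channels and one channel from $\cS$ are then
enough. A possible choice is $\pi\pi$, $p\bar p\,(^3P_2)$,
$p\bar p\,(^3F_2)$ and $\phi\phi\,(S_2)$. For the region up to 2400~MeV one
has $N_n=4$, and five nonstrange channels are enough.

\subsection*{The width limit for $q\bar q$ states}

We now ask whether the properties of the broad pole alone could replace
these sums. Put $N_g=0$ and take any number of nonets, with $\hat M$
arbitrary. The phase spaces are taken constant, as in the derivation of the
accumulation effect \cite{ABS}. A normalized eigenvector of $\hat H$ with
eigenvalue $M^2-iM\Gamma$ then obeys
\begin{equation}
M\Gamma=\psi^\dagger\hat W\psi\ .
\label{MG}
\end{equation}

1) {\it The planar vertices.} A flavour-neutral state is described by three
vectors $\psi_u,\psi_d,\psi_s$, whose components label the nonets. Quark
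pairs are created with the probabilities
$\lambda_u:\lambda_d:\lambda_s=1:1:\lambda$ \cite{A04}. Let $j$ label two
final nonets and a partial wave. Two planar diagrams lead to the mesons
$(f\bar q)(q\bar f)$, and their sum is
\begin{equation}
X^j_{fq}=h_j^T\big(\sqrt{\lambda_q}\,\psi_f+\sigma_j\sqrt{\lambda_f}\,\psi_q\big),
\qquad \psi^\dagger\hat W\psi=\sum_{j,f,q}\rho^j_{fq}\,|X^j_{fq}|^2 .
\label{X}
\end{equation}
The real vectors $h_j$ are arbitrary, and $\sigma_j$ is the product of the
$C$-parities of the two final nonets. We call a channel even if
$\sigma_j=1$ ($PP$, $VV$, $a_2\pi$,\,\dots) and odd if $\sigma_j=-1$
($\rho\pi$, $b_1\pi$,\,\dots).

The phase space equals $\rho^j_0$, $\rho^j_1$ or $\rho^j_2$ when none, one
or both of the indices $f,q$ are strange, and
$\rho_0^j\ge\rho_1^j\ge\rho_2^j$. This allows for the thresholds of strange
mesons. It neglects the splitting of the final $n\bar n$ isoscalars from
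their isovector partners, which is a crude approximation for $\eta$ and
$\eta'$.

\noindent2) {\it Isovectors.} Here $\psi_u=-\psi_d$ and $\psi_s=0$. For
either sign of $\sigma_j$, Eq.~(\ref{X}) gives the width matrix
\begin{equation}
\hat W_a=\sum_j(4\rho_0^j+2\lambda\rho_1^j)\,h_jh_j^T .
\end{equation}
Denote its largest eigenvalue by $w_a$. For a single nonet, $w_a$ is the
product $M\Gamma$ of the $a_2$. In general it lies between the largest of
these products, by (\ref{MG}), and their sum, which is ${\rm Tr}\,\hat W_a$.

\noindent3) {\it Isoscalars.} Put $\psi_u=\psi_d=\xi/\sqrt2$ and
$\psi_s=\zeta$, with $|\xi|^2+|\zeta|^2=1$, and write $\xi_j=h_j^T\xi$,
$\zeta_j=h_j^T\zeta$. An even channel contributes $E_j$ to (\ref{X}) and an
odd one contributes $O_j$, where
\begin{eqnarray}
E_j&=&8\rho_0^j|\xi_j|^2+4\rho_1^j\big|\sqrt{\lambda/2}\;\xi_j+\zeta_j\big|^2
+4\lambda\rho_2^j|\zeta_j|^2 ,\nonumber\\
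O_j&=&4\rho_1^j|\delta_j|^2 ,\qquad
\delta_j=\sqrt{\lambda/2}\;\xi_j-\zeta_j\ .
\label{EO}
\end{eqnarray}
Both expressions are non-negative for every $j$, and the interference term
cancels in their sum:
\begin{equation}
E_j+O_j=2(4\rho_0^j+2\lambda\rho_1^j)|\xi_j|^2
+2(4\rho_1^j+2\lambda\rho_2^j)|\zeta_j|^2 .
\end{equation}
By the ordering of the phase spaces,
$\sum_j(E_j+O_j)\le2\xi^\dagger\hat W_a\xi+2\zeta^\dagger\hat W_a\zeta\le2w_a$.
Since $M\Gamma=\sum_{\rm even}E_j+\sum_{\rm odd}O_j$, every isoscalar pole
obeys
\begin{equation}
M\Gamma+4\sum_{{\rm even}\ j}\rho_1^j\,|\delta_j|^2\ \le\ 2w_a\ .
\label{limit}
\end{equation}

\noindent4) {\it The meaning of $\delta_j$.} For an even channel,
Eq.~(\ref{X}) gives
\begin{equation}
\delta_j=\sqrt\lambda\,X^j_{uu}-X^j_{us}=X^j_{us}-X^j_{ss}/\sqrt\lambda\ .
\end{equation}
Thus $\delta_j=0$ means $X_{uu}:X_{us}:X_{ss}=1:\sqrt\lambda:\lambda$. For
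pseudoscalars this reads
\begin{equation}
g_{\pi\pi}:g_{K\bar K}:g_{\eta\eta}:g_{\eta\eta'}=
1:\sqrt\lambda:(\cos^2\theta+\lambda\sin^2\theta):(1-\lambda)\sin\theta\cos\theta ,
\label{table}
\end{equation}
and for vectors
$g_{\rho\rho}:g_{K^*\bar K^*}:g_{\phi\phi}=1:\sqrt\lambda:\lambda$. These
are the leading-order glueball ratios of \cite{A04}.

By (\ref{limit}), a quarkonium whose width approaches the limit must
approach these ratios in every even channel with open strange decays. The
large width and the flavour-blind decays are therefore not independent
pieces of evidence.

\noindent5) {\it The limit is attained.} Take one nonet with equal bare
$n\bar n$ and $s\bar s$ masses, even channels only, and
$\rho_0=\rho_1=\rho_2$. Then (\ref{EO}) gives $\hat W=w_a(1+uu^T)$, where
$u=(\sqrt2\,n\bar n+\sqrt\lambda\,s\bar s)/\sqrt{2+\lambda}$ is the
combination called $(q\bar q)_{glueball}$ in \cite{A04}. The state $u$ has
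$M\Gamma=2w_a$ and obeys (\ref{table}) exactly, for every $\lambda$.

The factor of two in the flavour-symmetric case is elementary, and it is
known that $u$ decays like a glueball \cite{A04}. The OZI violation by meson
loops, with its sign set by the $C$-parities, was studied in \cite{Lip}. A
broad singlet $q\bar q$ component has been discussed for the scalar mesons
\cite{KZ}. What (\ref{limit}) adds is the link between the width and the
ratios, valid for any number of nonets, any mass matrix and unequal
thresholds.

\subsection*{The nonet $[a_2(2000),\ f_2(2000),\ f_2(2120)]$}

The E852 collaboration observes an $a_2$ in the even channel
$\omega\rho\,(S_2)$, with \cite{E852}
\begin{equation}
m=2003\pm21\mbox{ MeV},\qquad \Gamma_a=249\pm39\mbox{ MeV},
\label{a2}
\end{equation}
the errors being added in quadrature. This state alone sets the limit at
$2m\Gamma_a=1.00\pm0.16\,$GeV$^2$, while (\ref{broad}) gives
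$M\Gamma=1.06\pm0.08\,$GeV$^2$. The broad state thus lies at the limit
within the errors. Let us find the isoscalar partners of this $a_2$.

1) {\it The poles.} We take the bare masses squared to be $m^2$ and
$m^2+\Delta$, with no real mixing term. For $\Delta$ we use the value in the
basic nonet, $2(M^2_{K_2^*}-M^2_{a_2})\simeq0.61\,$GeV$^2$. Let
$r_k=\rho_k/\rho_0$ be common to all channels, and let $f_-$ be the share of
odd channels in $\Gamma_a$. In the basis $(n\bar n,s\bar s)$,
Eq.~(\ref{EO}) gives
\begin{eqnarray}
\hat W&=&\frac{m\Gamma_a}{4+2\lambda r_1}\left[(1-f_-)
\begin{pmatrix}8+2\lambda r_1&2\sqrt{2\lambda}\,r_1\\
2\sqrt{2\lambda}\,r_1&4r_1+4\lambda r_2\end{pmatrix}\right.\nonumber\\
&&\hspace{2.2cm}\left.{}+f_-\begin{pmatrix}2\lambda r_1&-2\sqrt{2\lambda}\,r_1\\
-2\sqrt{2\lambda}\,r_1&4r_1\end{pmatrix}\right].
\end{eqnarray}
The eigenvalues of $\hat H$ and the $s\bar s/n\bar n$ amplitude ratio in the
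lower state are
\begin{equation}
s_\pm=\frac{H_{nn}+H_{ss}}2\pm\frac12\sqrt{(H_{ss}-H_{nn})^2+4H_{ns}^2}\ ,
\qquad t=\frac{H_{ns}}{s_--H_{ss}}\ .
\label{poles}
\end{equation}
By (\ref{X}), the couplings of this state are
\begin{equation}
\frac{g_{\eta\eta}}{g_{\pi^0\pi^0}}=\cos^2\theta+\sqrt{2\lambda}\,t\sin^2\theta ,
\qquad
\frac{g_{\eta\eta'}}{g_{\pi^0\pi^0}}=(1-\sqrt{2\lambda}\,t)\sin\theta\cos\theta ,
\label{coup}
\end{equation}
where $\theta=37^\circ$, as in \cite{AMNS}.

For $\lambda=0.5$, $r_1=r_2=1$ and $f_-=0$ we have, in GeV$^2$,
$H_{nn}=4.012-0.898i$, $H_{ss}=4.622-0.598i$ and $H_{ns}=-0.199i$. Hence
$s_-=4.065-0.929i$, $s_+=4.569-0.567i$ and $t=0.157+0.265i$. This and three
other substitutions are collected in the Table.

\begin{table}[ht]
\caption{The isoscalar partners of the $a_2(2000)$ without gluonium, from
(\ref{poles}) and (\ref{coup}). Masses and widths are in MeV. The last two
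columns are the moduli of the coupling ratios of the broad state. The errors
in (\ref{a2}) induce about 20~MeV in the masses, 70--80~MeV in $\Gamma_-$
and up to 40~MeV in $\Gamma_+$. The fourth row uses approximately the
$S$-wave phase spaces of $\rho\rho$, $K^*\bar K^*$ and $\phi\phi$ at
2050~MeV. The last row contains the Particle Data values for the $f_2(1950)$
and $f_2(2150)$, as quoted in \cite{VJPG}.}
\begin{center}
\footnotesize
\setlength{\tabcolsep}{3pt}
\begin{tabular}{||c|c|c|c|c|c|c||}
\hline\hline
$\lambda,\ r_1,\ r_2,\ f_-$ & $M_-$ & $\Gamma_-$ & $M_+$ & $\Gamma_+$ &
$\eta\eta/\pi^0\pi^0$ & $\eta\eta'/\pi^0\pi^0$\\
\hline
0.5, 1, 1, 0 & 2016 & 461 & 2138 & 265 & 0.70 & 0.42\\
0.85, 1, 1, 0 & 2023 & 438 & 2131 & 287 & 0.73 & 0.44\\
0.5, 1, 1, 0.1 & 2012 & 415 & 2141 & 262 & 0.68 & 0.45\\
0.85, 0.75, 0.15, 0 & 2010 & 451 & 2143 & 141 & 0.72 & 0.39\\
\hline
Data \cite{A04,LL,AMNS} & $2000\pm30$ & $530\pm40$ & $2120\pm30$ &
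$290\pm60$ & $0.82\pm0.09$ & $0.37\pm0.22$\\
Particle Data & $1936\pm12$ & $464\pm24$ & $2157\pm12$ & $152\pm30$ & & \\
\hline\hline
\end{tabular}
\end{center}
\end{table}

\noindent2) {\it Comparison with the data.} In the first row, five of the six
numbers agree with the data of \cite{A04,LL,AMNS} within one combined
standard deviation, and the sixth within 1.3. The Particle Data mass of the
broad state is 80~MeV lower than the calculated one. The broad pole changes
little with $\lambda$ and with the thresholds, whereas the width of its
partner is sensitive to the thresholds.

The agreement requires a small $f_-$, and this quantity has not been
measured. The real parts of the loops and the other nonets are also left
out. The Table is therefore an example of what quarkonia can do, and not a
fit of the $2^{++}$ wave.

\noindent3) {\it The reaction $\pi\pi\to\phi\phi$.} From (\ref{KT}),
\begin{equation}
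T_{\pi\pi\to\phi\phi}\ \propto\ \frac{H_{ns}}{(s_--s)(s_+-s)}\ .
\label{phiphi}
\end{equation}
Both poles appear in the forbidden reaction. The $s\bar s$ admixture is not
small: $|t|=0.31$ in the first row, against $0.5$ for the state $u$. The two
poles also have the same ratios of their $\phi\phi$ couplings in the
different partial waves. This is consistent with the $S_2$ fractions of
96\% and 89\% found in \cite{LL}, although the nearby threshold favours the
$S$ wave in any case. The two residues in (\ref{phiphi}) are opposite, as
the sum rule (\ref{rank}) demands.

\subsection*{The status of the broad state}

The width of the $f_2(2000)$, its ratios (\ref{ratios}) and its appearance in
$\pi\pi\to\phi\phi$ can all occur with $\cos^2\gamma=0$. The counting argument
of \cite{A04} remains. If $f_2(1920)$, $f_2(2000)$ and $f_2(2020)$ are three
distinct states with dominant nonstrange decays, they compete for two
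$n\bar n$ places, and our example does not account for all three. But the
count does not say which of them is the extra one, and the three signatures
do not decide this.

The sums of residues can decide it. The test (\ref{sum}) needs only one
amplitude, and its overall normalization does not matter for deciding whether
the sum vanishes. The $K$-matrix fit of \cite{LL} describes such an
amplitude, but only masses, widths and wave fractions are tabulated there.
Likewise, the couplings quoted from \cite{AMNS} are ratios for each resonance
separately. We have therefore not evaluated (\ref{sum}) or (\ref{G}) with
data.

Two limitations should be kept in mind in such an evaluation. First, mixing
with states outside the fitted region adds to $\epsilon$, and this
contribution is not calculated here. Second, a glueball with no direct
coupling to one of the two sets of channels gives $R_\times=0$, and the rule
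(\ref{OZI}) alone then cannot distinguish it from a quarkonium. With these
reservations, a sum (\ref{sum}) above the level set by $\epsilon$ would
establish a state beyond the $n\bar n$ and $s\bar s$ families for any mixing.
Under the condition (\ref{iff}), Eqs.~(\ref{G}) and (\ref{all}) would then
give its bare mass and its share in each $f_2$ resonance.

\end{document}
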